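\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[scale=0.74]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\PV}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sG}{\mathscr{G}}
\DeclareMathOperator{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
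\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\setlist[enumerate]{label=\textup{\roman*.}}

\begin{document}

\title[Degeneracy loci of twisted differential forms: a short proof]{A short proof of Tanturri's theorem on degeneracy loci of twisted differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanturri showed that, for $3<m<n-1$, the Hilbert scheme of the degeneracy loci of $m$ sections of $\Omega_{\pp^{n-1}}(2)$ is birational to a Grassmannian, and he described what happens for $m=3$. We give a short proof of his whole theorem. By adjunction, the kernel line bundle extends to every first-order deformation of a large open subset of the degeneracy locus, and this bounds the tangent space to the Hilbert scheme. Injectivity is reduced to the case of surfaces by restricting to nets of forms. Neither step requires a study of the singular points.
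\end{abstract}

\maketitle

\section{Introduction}

Several classical projective varieties are degeneracy loci of morphisms $\cO_{\pp^{n-1}}^{m}\to\Omega_{\pp^{n-1}}(2)$. For $(m,n)=(3,5)$ one finds the projected Veronese surface, as Castelnuovo showed \cite{Castelnuovo}. The pairs $(3,6)$ and $(4,6)$ give the elliptic sextic scroll and the Palatini threefold \cite{Palatini,Fano}. The history of the subject is surveyed in \cite{Mezzetti}.

Let $V$ be a vector space of dimension $n$ over an algebraically closed field $\kk$ of characteristic zero, and let $\PV=\PV(V)$. The sections of $\Omega_{\PV}(2)$ are the elements of $\Lambda^2V$, so an $m$-dimensional subspace $W\subset\Lambda^2V$ has a degeneracy locus $X_W\subset\PV$. Write $\cH$ for the union of the components of the Hilbert scheme which contain the general $X_W$. We obtain a rational map
\[
\rho:\Gr(m,\Lambda^2V)\dashrightarrow\cH,\qquad W\mapsto[X_W],
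\]
and we denote by $\cH'$ the closure of its image.

The map $\rho$ is birational for $(m,n)=(3,5)$ and $(4,6)$ \cite{Castelnuovo,FaniaMezzetti}, and has degree four for $(3,6)$ \cite{Fano,BazanMezzetti}. Faenzi and Fania \cite{FaenziFania} settled the cases in which $n$ is even and $X_W$ is smooth. The general result is due to Tanturri \cite{Tanturri}, and our purpose is to prove it more simply.

\begin{thm*}[Tanturri]
Assume $2<m<n-1$.
\begin{enumerate}
\item For $m\geq4$, and for $(m,n)=(3,5)$, the map $\rho$ is birational, and $\cH$ is irreducible and generically smooth of dimension $m\left(\binom n2-m\right)$.
\item For $m=3$ and $n\neq6$, the map $\rho$ is generically injective, and the following hold.
\begin{itemize}
\item[\textup{ii.a.}] Let $n$ be odd. Then $\cH$ is irreducible, its general member is a general projection to $\PV$ of the Veronese surface $v_{\frac{n-1}2}(\pp^2)$, and $\cH'$ has codimension $\frac n8(n-3)(n-5)$. The general member of $\cH'$ is a projection whose center is spanned by the partial derivatives of order $\frac{n-5}2$ of a non-degenerate form $G\in\kk[y_0,y_1,y_2]$ of degree $n-3$.
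\item[\textup{ii.b.}] Let $n$ be even. Then $\cH'$ has codimension $\frac38(n-4)(n-6)$ in $\cH$. Its general member is $\pp(\sG)$, where $\sG$ is a general stable bundle of rank two and determinant $\cO_C(\frac{n-2}2)$ on a general plane curve $C$ of degree $\frac n2$.
\end{itemize}
\end{enumerate}
\end{thm*}

Injectivity is Theorem \ref{inj}, and part i.\ for $m\geq4$ is Theorem \ref{bir}. Proposition \ref{codim} gives the codimensions and the case $(3,5)$. The geometric descriptions are Proposition \ref{veronese} and Theorems \ref{apolar} and \ref{scroll}.

The proof in \cite{Tanturri} works with the cokernel sheaf on the possibly singular variety $X_W$. It proves that this sheaf is reflexive, expresses the normal sheaf through it by a spectral sequence, and computes all the cohomology of three bundles on a resolution of $X_W$. The cases with $m=4$ and $n\geq8$ even escape this computation and are taken from \cite{FaenziFania}. Injectivity is obtained from torsion-freeness of Picard groups and a comparison of presentations of the cokernel. We replace these steps by three observations.
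\begin{itemize}
\item The resolution is an isomorphism outside codimension \emph{three}. Thus $\Hh^0$ and $\Hh^1$ of a vector bundle can be computed on a smooth open set $X^\circ\subset X_W$.
\item The line bundle $L$ defining $X^\circ\to\pp^{m-1}$ is a root of $\omega_{X^\circ}(2)$, so it extends to every first-order deformation. This treats all $m\geq4$ at once.
\item For a general net $A\subset W$, the projective surface $X_A$ lies inside $X^\circ$. So $W$ can be recovered one net at a time, and no Picard group of a higher-dimensional variety is needed.
\end{itemize}
From the Koszul complex we then need only a range of vanishing, which is independent of the parity of $n$.

Several ingredients come from earlier work. The interpretation by skew-symmetric forms is in \cite{Ottaviani}, and the resolution and its Koszul complex are those of \cite{Tanturri}. The relation between $L$ and the canonical bundle is used for injectivity in both \cite{FaenziFania} and \cite{Tanturri}. Faenzi and Fania combine it with the uniqueness of the plane model of a curve, as we do, and they restrict to subspaces of $W$ to prove vanishing statements. Extending a root of the canonical bundle to a deformation is a standard device. So is the removal of an exceptional locus of codimension three; see for instance \cite[\S4]{Hara}. For $m=3$, the use of apolarity follows \cite{Tanturri}, and the use of Beauville's theorem follows \cite{FaenziFania}. No result of these two papers is assumed.

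Sect.~\ref{prelim} sets up the construction and proves the vanishing lemma. In Sect.~\ref{bound} we bound the tangent space to the Hilbert scheme, and in Sect.~\ref{injbir} we prove injectivity and birationality. Sect.~\ref{surfaces} deals with surfaces.

\section{Preliminary constructions}\label{prelim}

\subsection{Notation and dimensions}
Throughout, $3\leq m\leq n-2$, and we set
\[
c=n-m-1\geq1,\qquad d=\lfloor n/2\rfloor .
\]
The points of $\PV$ are the lines $[v]\subset V^*$, and the elements of $\Lambda^2V$ are skew-symmetric forms on $V^*$. The bundle $F=\Omega_{\PV}(2)$ fits in the Euler sequence
\begin{equation}\label{euler}
0\to F\to V\otimes\cO_{\PV}(1)\to\cO_{\PV}(2)\to0 .
\end{equation}
It has rank $n-1$ and determinant $\cO_{\PV}(n-2)$, and it is generated by $\Hh^0(F)=\Lambda^2V$. A section $w$ vanishes at $[v]$ exactly when $v\in\ker w$. The scheme $X=X_W$ is defined by the maximal minors of $W\otimes\cO_{\PV}\to F$.

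Let $\pp_W$ be the space of lines in $W$, and let $p,q$ be the two projections of $\cP=\pp_W\times\PV$. Put
\[
L=p^*\cO_{\pp_W}(1),\qquad \cE=L\otimes q^*F,\qquad\text{so that}\qquad \Hh^0(\cP,\cE)=\Hom(W,\Lambda^2V).
\]
The inclusion of $W$ is a section $s$ of $\cE$, whose zero scheme is
\[
Y=Y_W=\{([w],[v]) : v\in\ker w\}.
\]
Clearly $q(Y)=X$ as sets. Let $Y^\circ\subset Y$ be the open set of points $([w],[v])$ such that
\begin{itemize}
\item[(a)] the only forms in $W$ whose kernel contains $v$ are the multiples of $w$;
\item[(b)] $\dim\ker w\leq3$.
\end{itemize}
We write $X^\circ=X_W^\circ=q(Y^\circ)$. A set of negative dimension is understood to be empty.

\begin{lem}\label{general}
For general $W$ the following hold.
\begin{enumerate}
\item $Y$ is smooth of pure dimension $m-1$, and $\dim(Y\setminus Y^\circ)\leq m-4$.
\item $X$ is Cohen--Macaulay, $X^\circ$ is open and dense in $X$, and $q:Y^\circ\to X^\circ$ is an isomorphism.
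\item Identifying $X^\circ$ with $Y^\circ$, we have $L^{c}|_{X^\circ}\cong\omega_{X^\circ}(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
i. By Bertini's theorem, a general section of a globally generated bundle has a zero scheme which is empty or smooth of the expected codimension. This applies to $Y$, which is non-empty because $W$ contains degenerate forms.

It also applies to the bundle $\mathcal S^*\boxtimes F$ on $\Gr(2,W)\times\PV$, where $\mathcal S$ is the tautological subbundle; its space of sections is again $\Hom(W,\Lambda^2V)$. So the pairs $(B,[v])$, with $B\subset W$ a pencil of forms all killing $v$, have dimension at most $2(m-2)-(n-1)$. Letting $[w]$ vary in $\pp_B$, we see that (a) fails in dimension at most $2m-n-2\leq m-4$.

The forms of corank $e\equiv n \pmod 2$ have codimension $\binom e2$, and a general $\pp_W$ meets this locus properly. The points of $Y$ above it have dimension at most
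\[
m-1-\tbinom e2+(e-1)=m-1-\tbinom{e-1}2,
\]
which is at most $m-4$ when $e\geq4$.

ii. Near a point where $W\otimes\cO_{\PV}\to F$ has rank $m-1$, this map is, in suitable frames, the direct sum of an identity matrix and a column $f$ of $n-m$ functions. There $X$ is the scheme $f=0$, and $Y$ projects isomorphically onto it. Hence $X^\circ$ is open and isomorphic to $Y^\circ$, and it is dense by i. In particular $X$ has the expected codimension $n-m$. A determinantal subscheme of the expected codimension in a smooth variety is Cohen--Macaulay \cite[Theorem 18.18]{Eisenbud}.

iii. By adjunction, $\omega_Y$ is the restriction of $\omega_{\cP}\otimes\det\cE=\cO_{\cP}(-m,-n)\otimes\cO_{\cP}(n-1,n-2)=\cO_{\cP}(c,-2)$.
\end{proof}

We denote by $\pi:X^\circ\to\pp_W$ the morphism induced by $p$.

\subsection{The Koszul complex}

\begin{lem}\label{koszul}
Suppose that $Y$ has dimension $m-1$.
\begin{enumerate}
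\item Every section of $\cE$ vanishing on $Y$ is a scalar multiple of $s$.
\item If $m\geq4$, then $\Hh^0(\cP,\cE)\to\Hh^0(Y,\cE|_Y)$ is surjective and $\Hh^1(Y,L|_Y)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The Koszul complex of $s$ resolves $\cO_Y$ by the bundles $K_r=\cO(-r)\boxtimes\Lambda^rF^*$, $0\leq r\leq n-1$.

By Bott's formula \cite[I.1.1]{OSS}, for $j<n-1$ the group $\Hh^j(\Omega^a_{\PV}(b))$ is zero unless $j=0$ and $b>a$, or $j=a$ and $b=0$. Since $\Lambda^rF^*(t)\cong\Omega_{\PV}^{n-1-r}(n-2r+t)$, we get
\[
\Hh^j(\Lambda^rF^*(t))=0\qquad\text{for } t\geq0,\ j\leq r-t-2 .
\]
Tensoring \eqref{euler} with $\Lambda^rF^*$ then gives $\Hh^j(\Lambda^rF^*\otimes F)=0$ for $j\leq r-3$. For $r\geq2$, the bundle $\cO_{\pp_W}(1-r)$ has cohomology only in degree $m-1$. The K\"unneth formula therefore yields, for $r\geq2$,
\begin{equation}\label{range}
\Hh^i(K_r\otimes L)=0\ \text{ if } i\leq r+m-3,\qquad
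\Hh^i(K_r\otimes\cE)=0\ \text{ if } i\leq r+m-4 .
\end{equation}
For $r=1$, use the sequence $0\to\cO_{\PV}(-2)\to V^*\otimes\cO_{\PV}(-1)\to F^*\to0$ and its tensor product with $F$. The first shows that $K_1\otimes L=q^*F^*$ has no cohomology. As $\Omega_{\PV}(1)$ has none either, the second shows that $\Hh^i(K_1\otimes\cE)\cong\Hh^{i+1}(\Omega_{\PV})$, which is $\kk$ for $i=0$ and zero otherwise.

Now split the Koszul complex into short exact sequences. As $m\geq3$, we have $\Hh^{r-1}(K_r\otimes\cE)=0$ for all $r\geq2$. So $\kk=\Hh^0(K_1\otimes\cE)$ surjects onto $\Hh^0(\mathcal I_Y\otimes\cE)$, which proves i. If $m\geq4$, then $\Hh^r(K_r\otimes\cE)=0$ for all $r\geq1$, and $\Hh^{r+1}(K_r\otimes L)=0$ for all $r\geq0$. These give $\Hh^1(\mathcal I_Y\otimes\cE)=0$ and $\Hh^1(L|_Y)=0$, respectively.
\end{proof}

\subsection{Geometry of a net}
A \emph{net} is a three-dimensional subspace of $\Lambda^2V$. Given a net $A$, let $N:V^*\otimes\cO_{\pp_A}(-1)\to V\otimes\cO_{\pp_A}$ be the corresponding skew-symmetric matrix of linear forms, and let $\sG$ be its cokernel. The following description is classical.

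\begin{lem}\label{net}
For a general net $A$, the surface $X_A=X_A^\circ\cong Y_A$ is smooth and $\Hh^0(X_A,L)=A^*$. Moreover:
\begin{enumerate}
\item if $n=2d+1$, then $X_A$ is the plane $\pp_A$, embedded by the $n$ Pfaffians of order $n-1$ of $N$, which have degree $d$;
\item if $n=2d$, then the Pfaffian of $N$ defines a smooth curve $C\subset\pp_A$ of degree $d$, and $\sG$ is a rank-two bundle on $C$ with
\[
\det\sG\cong\cO_C(d-1),\qquad \hh^0(\sG)=n,\qquad \hh^1(\sG)=0 .
\]
The surface $X_A$ is $\pp(\sG)$, with tautological bundle $\cO_{X_A}(1)$, and its rulings are the projectivized kernels of the forms $[w]\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{general} gives $Y_A=Y_A^\circ\cong X_A$. The equations of $Y_A$ say that $Y_A=\operatorname{Proj}\operatorname{Sym}\sG$. A general plane $\pp_A$ misses the forms of corank at least three, which have codimension at least three.

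If $n$ is odd, every non-zero form in $A$ thus has corank one, and its kernel is spanned by the vector of its signed Pfaffians of order $n-1$. This proves i.

If $n$ is even, the Pfaffian hypersurface is smooth along the forms of corank two, so $C$ is smooth by Bertini's theorem. Locally along $C$, the matrix $N$ is congruent to the sum of an invertible block and $\left(\begin{smallmatrix}0&f\\-f&0\end{smallmatrix}\right)$, where $f$ is an equation of $C$. Hence $\sG$ is a rank-two bundle on $C$. The Pl\"ucker coordinates of $\ker w$ are the signed Pfaffians of order $n-2$, of degree $d-1$, and this gives the determinant. The cohomology of $\sG$ is read from its resolution by $N$.

Finally, $\Hh^0(X_A,L)$ equals $\Hh^0(\cO_{\pp_A}(1))$ or $\Hh^0(\cO_C(1))$, and both are $A^*$.
\end{proof}

\subsection{The domain of $\rho$}\label{domain}
For each $m$, fix a dense open set $\cU_m\subset\Gr(m,\Lambda^2V)$ over which the $X_W$ form a flat family and Lemma \ref{general} holds. For $m=3$ we require Lemma \ref{net} as well. For $m\geq4$ we require that each $W\in\cU_m$ contain a net in $\cU_3$; this is possible because the variety of flags $A\subset W$ is irreducible. A general net in $W$ then belongs to $\cU_3$.

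Thus $\rho$ is a morphism on $\cU_m$, and $\cH$ is the union of the components of the Hilbert scheme containing the irreducible set $\cH'=\overline{\rho(\cU_m)}$. If one point of $\cH'$ is a smooth point of the Hilbert scheme, then $\cH$ is irreducible and generically smooth.

Let $\cN$ be the normal sheaf of $X$ in $\PV$. Recall that the tangent space to the Hilbert scheme at $[X]$ is $\Hh^0(X,\cN)$, and that $[X]$ is a smooth point if $X$ is smooth and $\Hh^1(X,\cN)=0$ \cite[Theorem 1.1]{Hartshorne}. More generally, the sections of the normal sheaf of any closed subscheme classify its embedded first-order deformations \cite[Theorem 2.4]{Hartshorne}.

\section{A bound for the tangent space}\label{bound}

\begin{propo}\label{tangent}
If $m\geq4$ and $W\in\cU_m$, then $\hh^0(X,\cN)\leq m\left(\binom n2-m\right)$.
\end{propo}

\begin{proof}
Locally, $\cN=\mathscr Hom(\mathcal I_X,\cO_X)$ is a subsheaf of a free $\cO_X$-module. Since $X$ has no embedded points and $X^\circ$ is dense, $\Hh^0(X,\cN)$ injects into $\Hh^0(X^\circ,\cN)$. We bound the latter space.

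The normal bundle of $Y$ in $\cP$ is $\cE|_Y$. Restriction and the differential of $q$ give maps
\begin{equation}\label{theta}
\Hom(W,\Lambda^2V)=\Hh^0(\cP,\cE)\xrightarrow{\ \sigma\ }\Hh^0(Y^\circ,\cE|_{Y^\circ})\xrightarrow{\ \tau\ }\Hh^0(X^\circ,\cN).
\end{equation}
In terms of first-order deformations, $\tau$ sends a deformation of $Y^\circ$ in $\cP$ to its projection in $\PV$. We show that both maps are surjective.

Removing a closed set of codimension at least three from a smooth variety changes neither $\Hh^0$ nor $\Hh^1$ of a vector bundle \cite[Proposition 1.11 and Theorem 3.8]{Grothendieck}. By Lemmas \ref{general} and \ref{koszul}, it follows that $\sigma$ is surjective and that $\Hh^1(X^\circ,L)=0$.

Let $D=\Spec\kk[\epsilon]/(\epsilon^2)$. A section $\xi\in\Hh^0(X^\circ,\cN)$ is a deformation $\cX\subset\PV\times D$ of $X^\circ$, locally closed in $\PV\times D$ and smooth over $D$. The sequence $0\to\cO_{X^\circ}\to\cO_{\cX}^*\to\cO_{X^\circ}^*\to1$ gives an exact sequence of groups
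\[
\Pic(\cX)\longrightarrow\Pic(X^\circ)\xrightarrow{\ \delta\ }\Hh^2(X^\circ,\cO_{X^\circ}).
\]
The bundle $L^c\cong\omega_{X^\circ}(2)$ extends to $\cX$, namely as $\omega_{\cX/D}(2)$. Hence $c\,\delta(L)=0$. The target of $\delta$ is a vector space in characteristic zero and $c\neq0$, so $\delta(L)=0$ and $L$ extends to $\cX$.

Because $\Hh^1(X^\circ,L)=0$, the $m$ sections of $L$ defining $\pi$ extend too. They still generate, so $\pi$ extends to a morphism $\cX\to\pp_W$. Its graph is a deformation of $Y^\circ$ in $\cP$ which projects to $\cX$. Thus $\xi$ is in the image of $\tau$.

Finally, let $g\in\End(W)$. The deformation $\sigma(s\circ g)$ is the zero scheme of $s\circ(1+\epsilon g)$. This is a translate of $Y^\circ\times D$ by an automorphism of $\pp_W\times D$, so it projects to the trivial deformation of $X^\circ$. The kernel of the surjection $\tau\sigma$ therefore has dimension at least $m^2$, and the bound follows.
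\end{proof}

\section{Injectivity and birationality}\label{injbir}

We need a classical fact on plane curves, attributed to Castelnuovo in \cite[\S3]{FaenziFania}. We recall the short argument.

\begin{lem}\label{plane}
Let $C$ be a smooth plane curve of degree $d\geq4$. If $M$ is a globally generated line bundle of degree $d$ on $C$ with $\hh^0(M)\geq3$, then $M\cong\cO_C(1)$.
\end{lem}

\begin{proof}
Take a reduced divisor $\Gamma\in|M|$. Since the canonical system is cut by the curves of degree $d-3$, Riemann--Roch shows that $\Gamma$ imposes $d+1-\hh^0(M)\leq d-2$ conditions on these curves.

Suppose that $\Gamma$ is not collinear, and choose $d-1$ non-collinear points in it. Given one of them, $x$, some two of the others span a line missing $x$. Adding one line through each of the remaining $d-4$ points, we get a curve of degree $d-3$ through all the chosen points except $x$. So $\Gamma$ imposes at least $d-1$ conditions, a contradiction. Hence $\Gamma$ is a line section.
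\end{proof}

\begin{thm}\label{inj}
If $(m,n)\neq(3,6)$, then $\rho$ is injective on $\cU_m$.
\end{thm}

\begin{proof}
Suppose that $W,W'\in\cU_m$ have the same degeneracy locus. On $X^*=X_W^\circ\cap X_{W'}^\circ$ we have morphisms $\pi,\pi'$ to $\pp_W,\pp_{W'}$ and the corresponding line bundles $L,L'$. By Lemma \ref{general},
\begin{equation}\label{roots}
L^c\cong\omega_{X^*}(2)\cong L'^{\,c}.
\end{equation}
The same lemma, applied to both $W$ and $W'$, shows that $Z=Y_W\setminus q^{-1}(X^*)$ has dimension at most $m-4$. A general plane in $\pp_W\cong\pp^{m-1}$ misses $p(Z)$. So a general net $A\subset W$ belongs to $\cU_3$ and satisfies $X_A\subset X^*$. (If $m=3$, then $A=W$.)

We claim that $L$ and $L'$ are isomorphic on $X_A$. If $n$ is odd, this follows from \eqref{roots} because $X_A\cong\pp^2$. If $n=6$, then $m=4$ and $c=1$, so it is \eqref{roots} itself.

Let $n=2d\geq8$, so that $X_A$ is ruled over a smooth plane curve $C$ of degree $d\geq4$. By \eqref{roots}, $L'$ has degree zero on the rulings. Hence $\pi'|_{X_A}$ factors through a morphism $f:C\to\pp_{W'}$, and $M=f^*\cO(1)$ has degree $d$, again by \eqref{roots}. If $f([w])=[w']$, then $\ker w\subset\ker w'$. The dimension of $\ker w'$ is even, and at most three by condition (b), so $\ker w=\ker w'$. Distinct points of $C$ give distinct rulings, so $f$ is injective. As $C$ is not rational, $f(C)$ is not contained in a line, and thus $\hh^0(M)\geq3$. Lemma \ref{plane} gives $M\cong\cO_C(1)$, which proves the claim.

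By the claim, $\pi'|_{X_A}$ is given by a nowhere vanishing section of $W'\otimes L$. Since $\Hh^0(X_A,L)=A^*$, this section is a non-zero linear map $\alpha:A\to W'$, with
\[
\pi'([v])=[\alpha(w)]\qquad\text{for all }([w],[v])\in Y_A .
\]
In particular $v\in\ker\alpha(w)$. In other words, the section $\alpha\in\Hom(A,\Lambda^2V)$ vanishes on the reduced scheme $Y_A$. By Lemma \ref{koszul}.i, applied to $A$, it is a non-zero multiple of the inclusion. Therefore $A\subset W'$. The general nets of $W$ span $W$, so $W=W'$.
\end{proof}

In characteristic zero, it follows that $\rho$ is birational onto $\cH'$. In particular
\begin{equation}\label{dimimage}
\dim\cH'=m\left(\tbinom n2-m\right)\qquad\text{for }(m,n)\neq(3,6).
\end{equation}

\begin{thm}\label{bir}
If $m\geq4$, then $\rho$ is birational, and $\cH$ is irreducible and generically smooth of dimension $m\left(\binom n2-m\right)$.
\end{thm}

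\begin{proof}
By Proposition \ref{tangent} and \eqref{dimimage}, the tangent space to the Hilbert scheme at a point of $\rho(\cU_m)$ has dimension at most $\dim\cH'$. The Hilbert scheme is thus smooth at this point, and $\cH'$ is its only component through it. So $\cH=\cH'$.
\end{proof}

\section{Surfaces: the case $m=3$}\label{surfaces}

From now on $m=3$ and $n\neq6$. By \eqref{dimimage}, $\dim\cH'=3\binom n2-9$.

\begin{propo}\label{codim}
The scheme $\cH$ is irreducible and generically smooth. The codimension of $\cH'$ in $\cH$ is $\frac n8(n-3)(n-5)$ for $n$ odd, and $\frac38(n-4)(n-6)$ for $n$ even. In particular $\rho$ is birational for $n=5$.
\end{propo}

\begin{proof}
Let $X=X_A$ with $A\in\cU_3$. By Lemma \ref{net}, $\cO_X(1)$ has no higher cohomology. Also $\Hh^2(\cO_X)=\Hh^2(\cT_X)=0$. This is well known for $\pp^2$; for a ruled surface it follows from the Leray spectral sequence, since neither bundle has $\Hh^1$ on the rulings. The sequences
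\[
0\to\cO_X\to\cO_X(1)^n\to\cT_{\PV}|_X\to0,\qquad 0\to\cT_X\to\cT_{\PV}|_X\to\cN\to0
\]
now show that $\cN$ has no higher cohomology. So the Hilbert scheme is smooth at $[X]$, and by Sect.~\ref{domain} the first assertion holds. Using the Riemann--Roch formula $\chi(\cT_X)=2K_X^2-10\chi(\cO_X)$, we get
\[
\dim\cH=\chi(\cN)=n\,\hh^0(\cO_X(1))+9\chi(\cO_X)-2K_X^2 .
\]
For $n$ odd this is
\begin{equation}\label{dimodd}
\dim\cH=n\tbinom{d+2}2-9=\tfrac18n(n+1)(n+3)-9 .
\end{equation}
For $n$ even, the genus $g$ of $C$ satisfies $g-1=\frac18n(n-6)$, and we have $\chi(\cO_X)=1-g$ and $K_X^2=8(1-g)$. Hence $\dim\cH=n^2+\frac78n(n-6)$. Subtracting $3\binom n2-9$ gives the two codimensions.
\end{proof}

\subsection{Projected Veronese surfaces}
Let $n=2d+1$ and fix a basis of $V$. Let $\cV$ be the set of $n$-tuples of ternary forms of degree $d$ which define an embedding $\pp^2\to\PV$. It is open in an affine space of dimension $n\binom{d+2}2$. Taking the image of the embedding defines a morphism $\nu$ from $\cV$ to the Hilbert scheme, and $\rho(\cU_3)\subset\nu(\cV)$ by Lemma \ref{net}.

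Two embeddings with the same image differ by an automorphism of $\pp^2$. So the fibers of $\nu$ are the orbits of $\GL_3$. The stabilizers are finite, and the fibers have dimension nine.

\begin{propo}\label{veronese}
The general member of $\cH$ is a general projection of $v_d(\pp^2)$ to $\PV$.
\end{propo}

\begin{proof}
The closure of $\nu(\cV)$ is irreducible and contains $\cH'$, so it lies in $\cH$. By \eqref{dimodd} it has the same dimension as $\cH$, and therefore equals it. A general tuple in $\cV$ is a basis of a general $n$-dimensional space of forms of degree $d$, so it defines a general projection.
\end{proof}

\subsection{Apolarity}
We keep $n=2d+1$. Let $R=\kk[\partial_0,\partial_1,\partial_2]$ act on $S=\kk[y_0,y_1,y_2]$ by differentiation, so that $R_j$ and $S_j$ are dual. Regard $\pp^2$ as the space of lines in $S_1$, with coordinate ring $R$ and Veronese embedding $\ell\mapsto\ell^d$. For $f\in R_d$ we have $f\cdot\ell^d=d!\,f(\ell)$. A basis of an $n$-dimensional subspace $J\subset R_d$ therefore defines the projection of $v_d(\pp^2)$ to $\PV$ with center $J^\perp\subset S_d$.

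Let $G\in S$ have degree $n-3=2d-2$, and let $\Ann(G)\subset R$ be its annihilator. The form $G$ is called \emph{non-degenerate} if its derivatives of order $d-1$ are linearly independent, that is, if $\Ann(G)_{d-1}=0$. For $f\in R_d$, the form $f\cdot G$ of degree $d-2$ is zero exactly when it is killed by $R_{d-2}$. Hence
\begin{equation}\label{perp}
\Ann(G)_d^{\perp}=R_{d-2}\cdot G,
\end{equation}
the span of the derivatives of $G$ of order $d-2=\frac{n-5}2$.

We use two classical theorems. The first is due to Buchsbaum and Eisenbud \cite[Theorem 2.1]{BuchsbaumEisenbud}: if the Pfaffians of order $n-1$ of a skew-symmetric $n\times n$ matrix of linear forms generate an ideal $I\subset R$ of codimension three, then $R/I$ has the minimal free resolution
\[
0\to R(-n)\to R(-d-1)^n\to R(-d)^n\to R .
\]
In particular the Pfaffians are a basis of $I_d$, and $R/I$ is Artinian Gorenstein with socle in degree $n-3$. The second is due to Macaulay \cite[\S21.2]{Eisenbud}: a graded Artinian Gorenstein quotient of $R$ with socle in degree $j$ is $R/\Ann(G)$ for some $G\in S_j$.

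\begin{thm}\label{apolar}
For $A\in\cU_3$, the surface $X_A$ is a projection of $v_d(\pp^2)$ with center $R_{d-2}\cdot G$, for a non-degenerate form $G$ of degree $n-3$. Conversely, a general projection of this kind belongs to $\cH'$.
\end{thm}

\begin{proof}
Identify $A$ with $S_1$. By Lemma \ref{net}, the Pfaffians defining $X_A$ have no common zero on $\pp_A$, so their ideal $I$ has codimension three. By the two theorems above, $I=\Ann(G)$ with $\deg G=n-3$. Since $I_{d-1}=0$, the form $G$ is non-degenerate. The center of projection is $I_d^\perp$, which is $R_{d-2}\cdot G$ by \eqref{perp}.

Conversely, if $G$ is non-degenerate, then $\Ann(G)_{d-2}=0$, and \eqref{perp} gives $\dim\Ann(G)_d=\binom{d+2}2-\binom d2=n$. As $[G]$ varies, the bases of these spaces form an irreducible $\GL_3$-invariant family of tuples, of dimension at most $\binom{n-1}2-1+n^2=3\binom n2$. Those lying in $\cV$ have an irreducible image under $\nu$, of dimension at most $3\binom n2-9=\dim\cH'$. This image contains $\rho(\cU_3)$, so its closure is $\cH'$.
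\end{proof}

\subsection{Scrolls over plane curves}
Let $n=2d\geq8$. We consider pairs $(C,\sG)$, where $C$ is a smooth plane curve of degree $d$ and $\sG$ is a rank-two bundle on $C$ with determinant $\cO_C(d-1)=\omega_C(2)$. Let $\mathcal M$ be the moduli space of the pairs with $\sG$ stable. Stability is an open condition, and stable bundles of any determinant exist because $C$ has genus $g\geq2$; see for instance \cite[Appendix]{Hoffmann}.

We use the following theorem of Beauville \cite[Corollary 2.4]{Beauville}: if such a pair satisfies $\Hh^0(\sG(-1))=0$, then $\sG$ is the cokernel of a skew-symmetric matrix $\cO_{\pp^2}(-1)^n\to\cO_{\pp^2}^n$ whose Pfaffian defines $C$.

\begin{thm}\label{scroll}
The space $\mathcal M$ is irreducible, and the general member of $\cH'$ is $\pp(\sG)$ for a general point $(C,\sG)$ of $\mathcal M$.
\end{thm}

\begin{proof}
For $t$ large, depending only on $d$, the twist $\sG(t)$ is globally generated for every pair with $\sG$ semistable. A general section then vanishes nowhere, so $\sG$ is an extension of $\cO_C(d-1+t)$ by $\cO_C(-t)$. These extensions are parametrized by a vector bundle $T$ over the space of smooth plane curves of degree $d$. The variety $T$ is irreducible, and its stable locus is a non-empty open set mapping onto $\mathcal M$. So $\mathcal M$ is irreducible.

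The condition $\Hh^0(\sG(-1))=0$ is also open on $T$. It holds for the semistable bundle $\sG=M(1)\oplus(\omega_C\otimes M^{-1})(1)$, where $M$ is a line bundle of degree $g-1$ without sections. Hence it holds at a general point of $T$, and thus at a general point of $\mathcal M$.

By Beauville's theorem, the skew-symmetric matrices of linear forms with smooth Pfaffian curve and stable cokernel dominate $\mathcal M$. They form a non-empty open subset of the vector space of all such matrices. A general matrix, which is the matrix of a general net, therefore gives a general point $(C,\sG)$ of $\mathcal M$. Its degeneracy locus is $\pp(\sG)$ by Lemma \ref{net}.
\end{proof}

\end{document}
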